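\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Lemma}{\sc Lemma}
\newtheorem{Theorem}{\sc Theorem}
\newtheorem{Proposition}{\sc Proposition}
\theoremstyle{definition}
\newtheorem{Definition}{\sc Definition}
\newtheorem{Example}{\sc Example}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathfrak V}
\newcommand{\g}{\mathfrak g}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\Y}{\mathcal Y}
\newcommand{\A}{\mathcal A}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\md}{mod}

\begin{document}
\title{Generic nilpotent algebras in arbitrary primitive classes}
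\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\V$ be a $c$-step nilpotent primitive class of algebras over an algebraically closed field. Bahturin and Olshanskii described the generic $n$-generated algebras of $\V$ when $\V$ is central and $n$ is large in terms of $c$. We remove the first restriction and make the second asymptotically optimal. For every $\V$ and every $n\ge 3c+32\sqrt c+484$, a generic algebra $P$ is the quotient of the free algebra by a subspace of its annihilator, and all automorphisms and derivations of $P$ are scalar modulo $P^2$. This description can fail for $n=3c-8$. In characteristic zero, $P$ is graded if $\V$ is central, and is characteristically nilpotent otherwise. For the classes of all associative or all Lie algebras, $n\ge500$ suffices whatever $c$ is.
\end{abstract}

\tableofcontents

\section{Introduction}

How many generators does a typical nilpotent algebra need in order to lose all of its accidental symmetries? And how does the answer depend on the identities imposed on the algebra?

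Fix a $c$-step nilpotent primitive class (variety) $\V$ of algebras, not necessarily associative, with $c\ge2$. Its $n$-generated members are the quotients $F/K$ of the $\V$-free algebra $F$ of rank $n$. The ideals $K$ form an algebraic variety, so one can ask which properties hold outside a set of smaller dimension. Bahturin and Olshanskii \cite{BO} proved that, for $n$ greater than some unspecified $n_0(c)$, a generic ideal lies in the annihilator $I$ of $F$. If moreover $\V$ is \emph{central}, that is, $I=F^c$, they proved that all automorphisms and derivations of a generic algebra $P$ are scalar modulo $P^2$. Centrality makes $\Aut F$ act on $I$ through $\GL(n)$. Without it the acting group is not reductive, and can be much larger than $\GL(n)$.

Our results are listed below. The field is algebraically closed, of any characteristic. In the first three items $\V$ is arbitrary and $n\ge3c+32\sqrt c+484$.
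\begin{itemize}
\item A generic algebra is $P=F/K$, where $K$ is a subspace of $I$ of half the dimension. All automorphisms and derivations of $P$ are scalar modulo $P^2$.
\item The group $\Aut P$ is a semidirect product of a unipotent group and the group of solutions of $\lambda^e=1$. The integer $e$ is read off from the degrees occurring in $I$, and $e=0$ exactly for the central classes.
\item The algebra $P$ has a nontrivial $\Z$-grading if and only if $\V$ is central. In characteristic zero, if $\V$ is not central, then every derivation of $P$ is nilpotent.
\item The coefficient $3$ is best possible, even for central classes: the first claim can fail for $c<n\le3c-8$.
\item For all $c$-step nilpotent algebras, or all associative or all Lie ones, the bound on $n$ can be replaced by $n\ge500$, independently of $c$.
\end{itemize}
Thus the optimal $n_0(c)$ is $3c+O(\sqrt c)$. We do not determine it exactly. Nor do we know whether the assertion about automorphisms and derivations, taken alone, holds for much smaller $n$. Finite fields are not considered.

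The closest earlier work is \cite{BO}. From it we take the setting, the use of multiplication by new variables, and the plan of comparing the dimension of a set of operators with that of the set of their invariant subspaces. Related results are those of Helleloid and Martin \cite{HM} on automorphisms of finite $p$-groups, and of Guralnick and Lawther \cite{GL} on generic stabilizers of simple groups in Grassmannians of irreducible modules. Our count of ideals is a linear version of the container method from graph theory, due to Kleitman and Winston \cite{KW} and Sapozhenko \cite{S}. A different algebraic form of that method appears in \cite{BDT}.

Sections \ref{sN} and \ref{sL} contain the preliminaries. In Section \ref{sI} we estimate the dimension of the set of ideals not contained in $I$. In Section \ref{sA} we show that few automorphisms act on $I$ with small rank; this is what replaces centrality. The main theorems are proved in Section \ref{sM}, and the lower bound in Section \ref{sS}.

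\section{Nilpotent primitive classes}\label{sN}

\subsection{Relatively free algebras}

Throughout, $\F$ is an algebraically closed field and $\V$ is a $c$-step nilpotent primitive class over $\F$, $c\ge2$. So all products of $c+1$ factors vanish in $\V$, and some product of $c$ factors does not. Let $F$ be the $\V$-free algebra on a set $X$ of $n>c$ \emph{variables}, and let $V$ be the span of $X$.

Since $\F$ is infinite, $F=\bigoplus F_\alpha$ is graded by the multidegrees $\alpha\in\Z^X$, which we call \emph{weights}. We write $|\alpha|$ for the total degree, $\supp\alpha$ for the set of variables where $\alpha$ is nonzero, and $\ve_x$ for the weight of $x\in X$. A subspace is \emph{graded} if it is the sum of its intersections with the $F_\alpha$. Equivalently, it is stable under the torus $T$ that rescales the variables.

The group $G=\Aut F$ can be identified with the open set of tuples $(g(x))_{x\in X}$ that are bases of $F$ modulo $F^2$. It is a connected linear algebraic group, and every derivation $D$ of $F$ is tangent to it along the curve $x\mapsto x+sD(x)$. We put
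\[
I=\{u\in F\mid uF=Fu=0\},\qquad d=\dim I.
\]
The ideal $I$ is $G$-stable, hence graded. It contains no variable, since $c\ge2$. So $F^c\subset I\subset F^2$. Substituting an arbitrary element for $y$ shows that
\begin{equation}\label{efresh}
u\in F_\alpha,\quad y\in X\setminus\supp\alpha,\quad uy=yu=0\quad\Longrightarrow\quad u\in I.
\end{equation}

The following lemma is in \cite[\S\S2.4, 3.1]{BO}, where its group part is credited to Malcev.

\begin{Lemma}\label{lMal}
We have $F/K\cong F/K'$ if and only if $K'=g(K)$ for some $g\in G$. Every automorphism (derivation) of $F/K$ is induced by an automorphism (derivation) of $F$ preserving $K$.\hfill$\Box$
\end{Lemma}

\begin{Lemma}\label{lScal}
An automorphism or a derivation of $F$ that is scalar on $F^c$ is scalar modulo $F^2$.
\end{Lemma}

\begin{proof}
The action on $F^c$ depends only on the operator $A$ induced on $V\cong F/F^2$. If $A$ is not scalar, choose the free generators $x_1,\dots,x_n\in V$ so that $Ax_1=x_2$. There is a multilinear monomial $w$ of degree $c$ with $u=w(x_1,x_3,\dots,x_{c+1})\ne0$. In the case of an automorphism, the image of $u$ is nonzero and all its monomials involve $x_2$. In the case of a derivation, it is $w(x_2,x_3,\dots,x_{c+1})$ plus monomials involving $x_1$. In neither case is it a multiple of $u$.
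\end{proof}

\subsection{Generic properties}

Let $\cJ$ be the variety of all ideals of $F$, a closed subset of a disjoint union of Grassmannians. For a $G$-stable constructible set $\Y\subset\cJ$, let $\Y^{(k)}$ be the union of its $k$-dimensional orbits. The dimension of the space of orbits, or \emph{number of moduli}, is $\md\Y=\max_k(\dim\Y^{(k)}-k)$. Projecting onto the second factor, one sees that
\begin{equation}\label{emod}
\md\Y=\dim\{(g,K)\in G\times\Y\mid g(K)=K\}-\dim G.
\end{equation}
By Lemma \ref{lMal}, the orbits are the isomorphism classes of algebras. The notion of genericity of \cite{BO} then reads as follows.

\begin{Definition}
A property of ideals of $F$ is \emph{generic} if the exceptions lie in a constructible set of dimension less than $\dim\cJ$. A property of $n$-generated algebras of $\V$ is \emph{generic} if the ideals $K$ for which $F/K$ is an exception lie in a $G$-stable constructible set $\Y$ with $\md\Y<\md\cJ$.
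\end{Definition}

\section{Some linear algebra and geometry}\label{sL}

We freely use Chevalley's theorems on images and on dimensions of fibers. We also use the Borel fixed point theorem: a torus acting on a nonempty projective variety has a fixed point.

\begin{Lemma}\label{lCone}
Let $Z$ be a closed cone of dimension $z$ in a vector space. The linear subspaces contained in $Z$ form a variety of dimension at most $z^2/4$.
\end{Lemma}

\begin{proof}
The bases of the $j$-dimensional subspaces lie in $Z^j$, and the bases of one subspace form a set of dimension $j^2$. Finally, $jz-j^2\le z^2/4$.
\end{proof}

For $\vp\in\End I$, put $\rk\vp=\min_{\lambda\in\F}\rank(\vp-\lambda)$. This vanishes exactly when $\vp$ is scalar. The next lemma is a geometric form of the classical count of the submodules of a module over a principal ideal domain.

\begin{Lemma}\label{lInv}
If $\rk\vp=r$, then the $\vp$-invariant subspaces of $I$ form a variety of dimension at most $d(d-r)/4$.
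\end{Lemma}

\begin{proof}
Let $w_{\lambda,i}$ be the number of Jordan blocks of $\vp$ with eigenvalue $\lambda$ and size at least $i$. Then $\sum w_{\lambda,i}=d$ and $w_{\lambda,i}\le d-r$. The $\F[\vp]$-submodules of $I$ fall into finitely many isomorphism types. Let $M$ be one of them, with corresponding numbers $k_{\lambda,i}$. Then $\dim\Hom_{\F[\vp]}(M,I)=\sum k_{\lambda,i}w_{\lambda,i}$, and the embeddings with a given image form a set of dimension $\dim\Aut M=\sum k_{\lambda,i}^2$. So the submodules isomorphic to $M$ form a set of dimension at most
\[
\sum k_{\lambda,i}(w_{\lambda,i}-k_{\lambda,i})\le\tfrac14\sum w_{\lambda,i}^2\le\tfrac14d(d-r).\qedhere
\]
\end{proof}

\section{Ideals of relatively free algebras}\label{sI}

\subsection{Elements that are almost annihilated}

For a subspace $L\subset F$ and a real number $t\ge0$, put
\[
Z(L,t)=\{u\in F\mid\dim(L+uV+Vu)/L\le t\}.
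\]
This is a closed cone. If $L$ is an ideal, it is stable under translations by $L+I$.

\begin{Lemma}\label{lDeg}
Given $L$ and $t$, there are a graded subspace $L'$ with $\dim L'=\dim L$ and subspaces $U_\alpha\subset F_\alpha$ such that
\begin{enumerate}
\item[\rm(a)] $\dim Z(L,t)\le\sum_\alpha\dim U_\alpha$;
\item[\rm(b)] for each $\alpha$, we have $U_\alpha y+yU_\alpha\subset L'$ for all but at most $t$ variables $y$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The condition $u\in Z(L,t)$ is closed in the pair $(L,u)$. Hence $\dim Z(L,t)$ is an upper semicontinuous $T$-invariant function of $L$ on the Grassmannian. By the fixed point theorem it attains its maximum at a graded subspace $L'$. The cone $Z=Z(L',t)$ is $T$-stable.

Choose subspaces $C_\alpha\subset F_\alpha$ of codimension $\dim(Z\cap F_\alpha)$ with $C_\alpha\cap Z=0$. Then $C=\bigoplus C_\alpha$ meets $Z$ only in $0$. Indeed, otherwise $T$ would fix a line in $C\cap Z$, and this line would lie in some $C_\alpha$. Therefore $\dim Z\le\sum\dim(Z\cap F_\alpha)$.

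Let $u\in Z\cap F_\alpha$. For different variables $y$, the spaces $\F uy+\F yu$ have different weights. Since $L'$ is graded, at most $t$ of them are not contained in $L'$. So $Z\cap F_\alpha$ is covered by finitely many subspaces satisfying (b), and we take $U_\alpha$ to be one of largest dimension.
\end{proof}

We shall work with the following condition on numbers $0<a<b\le n$:
\begin{equation}\tag{$*$}\label{eE}
(b-t)\bigl(\dim Z(L,t)-d\bigr)\le a\dim L\quad\text{for all ideals $L$ and all }0\le t<b.
\end{equation}
We always write $\Delta=b-a$. Taking $L=F$, $t=0$ and using $\dim F\ge n\ge b$, we get
\begin{equation}\label{edimF}
\dim F\le bd/\Delta,\qquad d\ge\Delta.
\end{equation}

\begin{Lemma}\label{lExp}
If $n\ge3c$, then \eqref{eE} holds with $a=2c$, $b=n-c+1$ and $\Delta=n-3c+1$.
\end{Lemma}

\begin{proof}
Take $L'$ and $U_\alpha$ from Lemma \ref{lDeg}. If $|\alpha|=c$, then $U_\alpha\subset I_\alpha$. If $|\alpha|<c$, at least $b$ variables $y$ lie outside $\supp\alpha$. For at least $b-t$ of them, $u\mapsto(uy,yu)$ maps $U_\alpha$ into $L'_{\alpha+\ve_y}\oplus L'_{\alpha+\ve_y}$. By \eqref{efresh}, the kernel is contained in $I_\alpha$. So in all cases
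\[
(b-t)(\dim U_\alpha-\dim I_\alpha)\le2\sum_{y\notin\supp\alpha}\dim L'_{\alpha+\ve_y}.
\]
Now sum over $\alpha$. Each weight of $F$ has the form $\alpha+\ve_y$ in at most $c$ ways.
\end{proof}

\subsection{The number of parameters of an ideal}

\begin{Proposition}\label{pCont}
Assume \eqref{eE}. Then $\cJ$ is a finite union of constructible sets $\cJ_\ell$, $\ell=0,1,2,\dots$, with the following properties.
\begin{enumerate}
\item[\rm(a)] $\cJ_0$ is the set of subspaces of $I$.
\item[\rm(b)] $\displaystyle\dim\cJ_\ell\le\frac{d^2}4-\Bigl(\frac{3\Delta}{16b}-\frac2\Delta\Bigr)\ell d$.
\item[\rm(c)] If $\vp\in\End I$ and $\rk\vp=r$, then the ideals $K\in\cJ_\ell$ for which $K\cap I$ is $\vp$-invariant form a set of dimension at most
\[
\frac{d^2}4-\frac{rd}4+\Bigl(1+\frac2\Delta\Bigr)\ell d.
\]
\end{enumerate}
\end{Proposition}

\begin{proof}
For an ideal $L$, write $z(L,t)=\dim Z(L,t)-\dim L$. This is the dimension of the cone $Z(L,t)/L$ in $F/L$. For $t<b$, condition \eqref{eE} says that
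\begin{equation}\label{ez}
(b-t)\,z(L,t)\le(b-t)d+(t-\Delta)\dim L.
\end{equation}
We claim that
\begin{equation}\label{ecost}
z(L,t)\le2td/\Delta\quad\text{for all }t>\Delta/2.
\end{equation}
If $t\le\Delta$, then \eqref{ez} gives $z(L,t)\le d$. If $t\ge b$, then $z(L,t)\le\dim F\le td/\Delta$ by \eqref{edimF}. If $\Delta<t<b$, we substitute $\dim L\le bd/\Delta-z(L,t)$ in \eqref{ez} and obtain $(b-\Delta)z(L,t)\le(b-\Delta)td/\Delta$. This proves \eqref{ecost}.

Given an ideal $K$, we build ideals $0=L_0\subset L_1\subset\cdots\subset K$ as follows. Suppose that some $u\in K$ satisfies
\[
t_i:=\dim(L_i+uV+Vu)/L_i>\Delta/2.
\]
Then we choose such a $u$ and let $L_{i+1}$ be the ideal generated by $L_i$ and $u$. If there is no such $u$, we stop and put $L=L_i$. At the end,
\begin{equation}\label{esand}
L\subset K\subset K+I\subset Z(L,\Delta/2).
\end{equation}
Let $\cJ_\ell$ be the set of $K$ for which some run of this procedure ends with $\dim L=\ell$. It is constructible. If $K\subset I$, then $L=0$. Conversely, if $L=0$, then \eqref{eE} and \eqref{esand} give $\dim(K+I)\le d$, so $K\subset I$. This is (a).

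There are finitely many possibilities for the numbers $t_i$ and $\dim L_i$; fix one. The ideal $L_{i+1}$ is determined by $L_i$ and the point $u+L_i$ of $Z(L_i,t_i)/L_i$. Also $\dim L_{i+1}\ge\dim L_i+t_i$, so $\sum t_i\le\ell$. By \eqref{ecost}, the final ideals $L$ of dimension $\ell$ form a set of dimension at most
\begin{equation}\label{eL}
\sum_i2t_id/\Delta\le2\ell d/\Delta.
\end{equation}

Put $\xi=\Delta\ell/2b$. Then $\xi\le d/2$ by \eqref{edimF}, and $z(L,\Delta/2)\le d-\xi$ by \eqref{ez}. By \eqref{esand} and Lemma \ref{lCone}, the ideals $K$ with a given $L$ form a set of dimension at most
\[
\frac{(d-\xi)^2}4\le\frac{d^2}4-\frac{3\xi d}8=\frac{d^2}4-\frac{3\Delta}{16b}\,\ell d.
\]
Adding \eqref{eL}, we get (b).

Finally, \eqref{esand} gives $\dim(K+I)\le d+\ell$, so $\dim K/(K\cap I)\le\ell$. Hence $K$ is determined by $L$, by $K\cap I$, and by $\ell$ points of $Z(L,\Delta/2)/L$. These points contribute at most $\ell d$ parameters. Now (c) follows from \eqref{eL} and Lemma \ref{lInv}.
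\end{proof}

\section{The action of automorphisms on the annihilator}\label{sA}

Let $\rho:G\to\GL(I)$ be the restriction map. Let $\overline G$ be its image, and let $\g\subset\End I$ be the Lie algebra of $\overline G$. The restriction to $I$ of any derivation of $F$ belongs to $\g$. In positive characteristic $\rho$ need not be separable, so we cannot assume that all elements of $\g$ arise in this way.

In this section $n\ge3c+2$, and $a,b,\Delta$ are as in Lemma \ref{lExp}.

\subsection{Test weights}

We have $\g=\bigoplus\g_\gamma$, where $\gamma\in\Z^X$ and $\g_\gamma$ maps each $I_\alpha$ into $I_{\alpha+\gamma}$. Fix $\gamma$ with $\g_\gamma\ne0$. Since $\gamma$ is a difference of two weights of $F$, the set $Y=X\setminus\supp\gamma$ has $m\ge n-2c\ge c+2$ elements. Choose an ordering $y_1,\dots,y_m$ of $Y$.

Let $\alpha$ be a weight of $I$ with $|\supp\alpha|=k$. We call $\alpha$ a \emph{test weight} if either $\supp\alpha=\{y_1\}$, or $k\ge2$ and at least $k-1$ variables of $\supp\alpha$ are among $y_1,\dots,y_k$. We call a weight \emph{nonlinear} if none of its coordinates equals $1$.

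\begin{Lemma}\label{lTest}
Suppose that $\psi\in\g_\gamma$ vanishes on the components of $I$ of all test weights. If $\psi(I_\alpha)\ne0$, then both $\alpha$ and $\alpha+\gamma$ are nonlinear.
\end{Lemma}

\begin{proof}
We may assume $\psi\ne0$. We first lift $\psi$ to an automorphism over a ring. Let $S\subset T$ be the torus that rescales the variables of $Y$. Let $C$ be the centralizer of $S$ in $G$, and $\overline C$ that of $\rho(S)$ in $\overline G$. The Lie algebra of the centralizer of a torus is the subalgebra of fixed elements \cite[9.1]{Bor}, so $\psi$ is tangent to $\overline C$. A surjective homomorphism of connected linear algebraic groups maps the centralizer of a torus onto the centralizer of its image \cite[11.14]{Bor}, so $\rho(C)=\overline C$.

Take a curve $\Gamma\subset\overline C$ that is smooth at $1$ and tangent there to $\psi$. The map $C\to\overline C$ is open, so $1$ is in the closure of the preimage of $\Gamma\setminus\{1\}$. Hence there is a formal arc $h(s)$ in $C$, with $h(0)=1$, whose image is a nonconstant arc in $\Gamma$. This image equals $1+\nu s^j\psi+O(s^{j+1})$ for some $j\ge1$ and $\nu\ne0$. Put $R=\F[s]/(s^{j+1})$ and $F_R=F\otimes R$. We obtain an $R$-automorphism $h$ of $F_R$ that commutes with $S$ and satisfies
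\[
h\equiv1\pmod s,\qquad h(f)=f+\nu s^j\psi(f)\quad(f\in I).
\]
In particular, $h$ fixes the elements of $I$ of test weight.

Since $\F$ is infinite, $F_R\in\V$, so we may substitute elements of $F_R$ for the variables. Since $h$ commutes with $S$, for each $x\in X$ the element $h(x)$ involves no variable of $Y\setminus\{x\}$, and for $y\in Y$ the element $h(y)$ is linear in $y$. Let $M_y(v)$ be the result of substituting $v$ for $y$ in $h(y)$. Then $M_y$ is an $R$-linear operator on $F_R$. It is bijective, being the identity modulo $s$.

\smallskip
{\sc Case 1.} \emph{Let $f=f(z_1,\dots,z_k)\in I_\alpha$, where $\supp\alpha=\{z_1,\dots,z_k\}$ and $k\ge2$.} Rearrange $y_1,\dots,y_k$ as $y'_1,\dots,y'_k$ so that $y'_i=z_i$ whenever $z_i$ is one of them. Write $M_i=M_{y'_i}$. The elements $f(y'_1,\dots,y'_k)$ and $f(y'_1,\dots,z_i,\dots,y'_k)$, with $z_i$ in the $i$th place, are obtained from $f$ by permuting $X$. So they lie in $I$, have test weights, and are fixed by $h$. Substituting arbitrary $v_1,\dots,v_k\in F_R$ for the variables $y'$ (except for $y'_i$ in the second element), we get
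\begin{align*}
f(M_1v_1,\dots,M_kv_k)&=f(v_1,\dots,v_k),\\
f(M_1v_1,\dots,h(z_i),\dots,M_kv_k)&=f(v_1,\dots,z_i,\dots,v_k).
\end{align*}
Put $w_i=M_i^{-1}h(z_i)$. Comparing the two equations, we see that $w_i$ in the $i$th place of $f$ can be replaced by $z_i$, whatever the other arguments are. Therefore
\[
h(f)=f(M_1w_1,\dots,M_kw_k)=f(w_1,\dots,w_k)=f(z_1,\dots,z_k)=f.
\]
So $\psi(f)=0$.

\smallskip
{\sc Case 2.} \emph{Let $f=f(x)\in I_\alpha$, where $\supp\alpha=\{x\}$.} Then $\deg f\ge2$, so $\alpha$ is nonlinear. We may assume that $x$ is different from $y=y_1$. Write $M=M_y$. The elements $f(y)$ and $f(x+y)-f(x)$ lie in $I$, and all their components have test weights. So for all $v\in F_R$,
\[
f(Mv)=f(v),\qquad f(h(x)+Mv)-f(h(x))=f(x+v)-f(x).
\]
With $w=M^{-1}h(x)$, this gives $h(f)=f(w)$ and $f(w+v)-f(w)=f(x+v)-f(x)$. Put $u=w-x$. Taking $v=-x$, and then replacing $v$ by $v-x$, we obtain
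\[
f(u)=h(f)-f=\nu s^j\psi(f),\qquad f(u+v)=f(u)+f(v)\quad(v\in F_R).
\]
Replace $v$ by $\lambda v$ with $\lambda\in\F$, and compare the coefficients of $\lambda$. Since $\deg f\ge2$, the part of $f(u+v)$ that is linear in $v$ vanishes. For $v=D(u)$, where $D$ is an $R$-linear derivation, this part equals $D(f(u))$. So all derivations of $F$ annihilate $\psi(f)$. Among them, for each $z\in X$, is the derivation that multiplies every $F_\beta$ by $\beta(z)$. Hence, if $\psi(f)\ne0$, no coordinate of its weight $\alpha+\gamma$ equals $1$.
\end{proof}

Both the test weights and the nonlinear weights are rare.

\begin{Lemma}\label{lRare}
{\rm(a)} For a uniformly random ordering of $Y$, a given weight of $I$ is a test weight with probability at most $6/\Delta$.

{\rm(b)} The sum of $\dim F_\alpha$ over the nonlinear weights is at most $2d/\Delta$.
\end{Lemma}

\begin{proof}
(a) If $k=1$, the probability is at most $1/m$. Let $k\ge2$. A given $(k-1)$-element subset of $Y$ lies in a random $k$-element subset with probability $k/\binom m{k-1}$. So our probability is at most $k^2/\binom m{k-1}$. This is at most $6/m$ for $k=2,3$. For $4\le k\le c\le m-2$, it is at most $k^2/\binom m3\le6/m$. Finally, $m\ge n-2c\ge\Delta$.

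(b) Order $X$. Let $\alpha$ be a nonlinear weight of $F$, and let $x$ be the first variable in its support. There are at least $n-c/2\ge b$ variables $y\notin\supp\alpha$. For each of them put $\beta=\alpha-\ve_x+\ve_y$. The substitution $y\mapsto x$ maps $F_\beta$ onto $F_\alpha$. A given $\beta$ arises at most twice: $y$ is one of at most two variables of degree $1$ in $\beta$, and then $x$ is the first variable of $\supp(\beta-\ve_y)$. So our sum is at most $2\dim F/b$, and we apply \eqref{edimF}.
\end{proof}

\subsection{Operators of small rank}

\begin{Proposition}\label{pRank}
For every $r\ge1$,
\begin{equation}\tag{$**$}\label{eR}
\dim\{\vp\in\overline G\cup\g\mid\rk\vp=r\}\le17rd/\Delta.
\end{equation}
\end{Proposition}

\begin{proof}
Let $A,B$ be subspaces of $I$ with $\dim I/A=\dim B=r$, and put $\g(A,B)=\{\psi\in\g\mid\psi(A)\subset B\}$. We first prove that
\begin{equation}\label{egAB}
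\dim\g(A,B)\le16rd/\Delta.
\end{equation}
The left side is upper semicontinuous and $T$-invariant as a function of $(A,B)$. So we may assume that $A$ and $B$ are graded. Then $\g(A,B)$ is the sum of its intersections with the $\g_\gamma$. The linear maps $I_\alpha\to I_\beta$ sending $A_\alpha$ into $B_\beta$ form a space of dimension at most
\[
H(\alpha,\beta)=\dim(I_\alpha/A_\alpha)\dim I_\beta+\dim I_\alpha\dim B_\beta.
\]
By Lemma \ref{lTest}, an element of $\g_\gamma$ is determined by its restrictions to those $I_\alpha$ for which either $\alpha$ is a test weight, or $\alpha$ and $\alpha+\gamma$ are both nonlinear. Average over the orderings of $Y$, using Lemma \ref{lRare}(a), and then sum over $\gamma$. This gives
\[
\dim\g(A,B)\le\frac6\Delta\sum_{\alpha,\beta}H(\alpha,\beta)+\sum_{\alpha,\beta\ \text{nonlinear}}H(\alpha,\beta).
\]
The first sum equals $2rd$. The second is at most $2r\cdot2d/\Delta$, by Lemma \ref{lRare}(b). This proves \eqref{egAB}.

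Now fix $\lambda\in\F$. Let $\vp$ be an operator with $\rank(\vp-\lambda)=r$, and let $A$ and $B$ be the kernel and the image of $\vp-\lambda$. Any tangent vector at $\vp$ to the variety of all such operators maps $A$ into $B$. So the tangent space to the intersection of this variety with $\g$ lies in $\g(A,B)$. For the intersection with $\overline G$, it lies in $\vp\cdot\g(A,\vp^{-1}B)$. Hence both intersections have dimension at most $16rd/\Delta$. Letting $\lambda$ vary adds at most $1$, and $1\le d/\Delta$ by \eqref{edimF}.
\end{proof}

\section{Main results}\label{sM}

Put $q=\lfloor d^2/4\rfloor$. This is the dimension of the variety of all subspaces of $I$. It is attained exactly on the subspaces of dimension $\lfloor d/2\rfloor$ or $\lceil d/2\rceil$.

\subsection{Generic ideals}

\begin{Theorem}\label{tIdeal}
Let $\V$ be any $c$-step nilpotent primitive class, $c\ge2$, and let $n\ge3c+6\sqrt c+16$. Then $\dim\cJ=q$, and a generic ideal of $F$ is contained in $I$.
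\end{Theorem}

\begin{proof}
In the notation of Lemma \ref{lExp}, $\Delta(\Delta-16)\ge36c$ and $b=\Delta+2c$. So $\Delta^2\ge16b$. By Proposition \ref{pCont} and \eqref{edimF}, for $\ell\ge1$ we have $\dim\cJ_\ell\le d^2/4-d/\Delta\le d^2/4-1<q$.
\end{proof}

Let $N\subset G$ be the group of automorphisms that are scalar on $I$. Let $\cR$ be the set of subspaces $K\subset I$ of dimension $\lfloor d/2\rfloor$ or $\lceil d/2\rceil$ such that every automorphism and every derivation of $F$ preserving $K$ is scalar on $I$. The sets $\cR$ and $\cE=\cJ\setminus\cR$ are $G$-stable and constructible.

\begin{Theorem}\label{tStab}
Let $\V$ be any $c$-step nilpotent primitive class, $c\ge2$, and let $n\ge3c+32\sqrt c+484$. Then
\[
\dim\cE<\dim\cR=q,\qquad\md\cE<\md\cR=q-\dim G/N.
\]
So a generic ideal belongs to $\cR$, and a generic algebra is $F/K$ with $K\in\cR$.
\end{Theorem}

\begin{proof}
In the notation of Lemma \ref{lExp}, $\Delta(\Delta-484)\ge1024c$, so $\Delta^2\ge484b$. We shall use only this inequality together with \eqref{eE} and \eqref{eR}. Note that $\Delta\ge484$, because $b\ge\Delta$. Proposition \ref{pCont}(b) gives
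\begin{equation}\label{e88}
\dim\cJ_\ell\le d^2/4-88\ell d/\Delta.
\end{equation}

Let $\Omega$ be the set of pairs $(\vp,K)\in(\overline G\cup\g)\times\cJ$ such that $\vp$ is not scalar and $K\cap I$ is $\vp$-invariant. Consider the part of $\Omega$ where $\rk\vp=r\ge1$ and $K\in\cJ_\ell$. If $r\le5\ell$, then by \eqref{eR} and \eqref{e88} its dimension is at most
\[
\frac{d^2}4+(85-88)\frac{\ell d}\Delta\le\frac{d^2}4-3.
\]
If $r>5\ell$, then by \eqref{eR} and Proposition \ref{pCont}(c) its dimension is at most
\[
\frac{d^2}4+rd\Bigl(\frac{17}\Delta-\frac14+\frac15+\frac2{5\Delta}\Bigr)\le\frac{d^2}4-\frac{6rd}\Delta\le\frac{d^2}4-6.
\]
Thus $\dim\Omega<q$.

An ideal of $\cE$ either lies in some $\cJ_\ell$ with $\ell\ge1$, or is a subspace of $I$ whose dimension is not $\lfloor d/2\rfloor$ or $\lceil d/2\rceil$, or lies in the projection of $\Omega$. Hence $\dim\cE<q$ and $\dim\cR=q$. Every $K\in\cR$ has stabilizer $N$, so $\md\cR=q-\dim G/N$.

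Finally, we apply \eqref{emod} to $\cE$. The pairs $(g,K)$ with $g\in N$ form a set of dimension at most $\dim N+\dim\cE$. The other pairs map to $\Omega$ by $(g,K)\mapsto(\rho(g),K)$, with fibers of dimension at most $\dim\ker\rho\le\dim N$. So $\md\cE<\dim N+q-\dim G$.
\end{proof}

\subsection{Generic algebras}

Let $e\ge0$ be the greatest common divisor of the numbers $c-|\alpha|$ with $I_\alpha\ne0$. Thus $e=0$ if and only if $I=F^c$, that is, in the central case. Put $\mu_e=\{\lambda\in\F^*\mid\lambda^e=1\}$, so that $\mu_0=\F^*$.

\begin{Theorem}\label{tMain}
Let $\V$ be any $c$-step nilpotent primitive class over an algebraically closed field, $c\ge2$, and let $n\ge3c+32\sqrt c+484$. A generic $n$-generated algebra $P$ of $\V$ has the following properties.
\begin{enumerate}
\item[\rm(i)] $P\cong F/K$, where $K\subset I$ and $\dim K$ is $\lfloor d/2\rfloor$ or $\lceil d/2\rceil$.
\item[\rm(ii)] Every automorphism of $P$ is scalar modulo $P^2$. More precisely, $\Aut P=Q\rtimes\mu_e$, where $\lambda\in\mu_e$ multiplies the generators by $\lambda$, and $Q$ is the unipotent group induced by the automorphisms of $F$ that are trivial on $F/F^2$ and on $I$.
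\item[\rm(iii)] Every derivation of $P$ is scalar modulo $P^2$. A scalar $\lambda$ occurs if and only if $e\lambda=0$. If $e\ne0$ in $\F$, then all derivations of $P$ are nilpotent.
\item[\rm(iv)] $P$ has a nontrivial $\Z$-grading if and only if $e=0$.
\item[\rm(v)] $P$ contains a $\V$-free subalgebra of rank $\lfloor n/2\rfloor$.
\end{enumerate}
\end{Theorem}

\noindent\textit{Proof} of (i). By Theorem \ref{tStab}, we may take $P=F/K$ with $K\in\cR$. Note that $P/P^2=F/F^2$.\hfill$\Box$

\medskip
\noindent\textit{Proof} of (ii). By Lemma \ref{lMal}, $\Aut P$ is the image of $N$. By Lemma \ref{lScal}, each $g\in N$ acts on $F/F^2$ as a scalar $\lambda$. For $u\in I_\alpha$ we then have $g(u)\equiv\lambda^{|\alpha|}u$ modulo $F^{|\alpha|+1}$, while $g$ acts on all of $I$ as $\lambda^c$. So $\lambda^e=1$. Conversely, for $\lambda\in\mu_e$ the automorphism $x\mapsto\lambda x$ $(x\in X)$ acts on $I$ as $\lambda^c$, and so belongs to $N$. The elements of $N$ with $\lambda=1$ are exactly those trivial on $F/F^2$ and on $I$.\hfill$\Box$

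\medskip
\noindent\textit{Proof} of (iii). By Lemmas \ref{lMal} and \ref{lScal}, a derivation of $P$ is induced by a derivation $D$ of $F$ that is scalar on $I$ and acts on $F/F^2$ as a scalar $\lambda$. As above, $|\alpha|\lambda=c\lambda$ whenever $I_\alpha\ne0$, that is, $e\lambda=0$. For such $\lambda$, the derivation $x\mapsto\lambda x$ $(x\in X)$ is scalar on $I$ and preserves $K$. If $\lambda=0$, then $D(F^k)\subset F^{k+1}$ for all $k$, so $D$ is nilpotent.\hfill$\Box$

\medskip
\noindent\textit{Proof} of (iv). If $e=0$, then $K\subset F^c$, and $P$ inherits the grading by degrees. A nontrivial $\Z$-grading gives a nontrivial torus in $\Aut P$, which by (ii) is impossible for $e>0$.\hfill$\Box$

\medskip
\noindent\textit{Proof} of (v). Let $F'$ be the subalgebra generated by a random set of $\lfloor n/2\rfloor$ variables. Each $I_\alpha$ lies in $F'$ with probability at most $1/2$. So for some choice $\dim(I\cap F')\le\lfloor d/2\rfloor$. Then $K\cap F'=0$ on a dense open subset of each of the one or two Grassmannians containing $\cR$, and for these $K$ the algebra $F'$ embeds in $F/K$. The ideals of $\cR$ whose orbits miss this open set form a set of dimension less than $q$. Their orbits have dimension $\dim G/N$, so they have fewer moduli than $\cR$.\hfill$\Box$

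\medskip
For central classes, the counterpart of (v) in \cite[\S7.3]{BO} gives rank $\lfloor\sqrt n\rfloor$.

\begin{Example}
The standard noncentral example, noted in \cite{BO}, is the class of $5$-step nilpotent Lie algebras with the identity $((x_1x_2)(x_3x_4))x_5=0$. Here $I$ has a nonzero component of degree $4$, so $e=1$. For $n$ as in Theorem \ref{tMain} and in any characteristic, a generic algebra of this class has a unipotent automorphism group, and all its derivations are nilpotent.
\end{Example}

\subsection{Classical primitive classes}

\begin{Theorem}\label{tClass}
Let $c\ge2$, and let $\V$ be the class of all algebras, of all associative algebras, or of all Lie algebras $P$ with $P^{c+1}=0$. Then the conclusions of Theorems \ref{tStab} and \ref{tMain} hold for all $n\ge500$.
\end{Theorem}

\begin{proof}
These classes are central. The assumption $n>c$ can be dropped here. Lemma \ref{lDeg} and Proposition \ref{pCont} do not use it. Lemma \ref{lScal} remains true: if $Ax_1=x_2$, take $u=(\cdots((x_1x_3)x_3)\cdots)x_3$ of degree $c$, which is nonzero in all three classes, and argue as before. So it suffices to obtain \eqref{eE} and \eqref{eR} with $\Delta^2\ge484b$.

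If $c=2$, Lemma \ref{lExp} and Proposition \ref{pRank} apply with $b=n-1$ and $\Delta=n-5$, and $(n-5)^2\ge484(n-1)$.

Let $c\ge3$. We claim that \eqref{eE} holds with $a=2$ and $b=n-1$. Take $L'$ and $U_\alpha$ from Lemma \ref{lDeg}, and put $\sigma=\sum_{|\alpha|<c}\dim U_\alpha$. Then $\dim Z(L,t)-d\le\sigma$. In the first two classes, for $|\alpha|<c$, we have $\dim U_\alpha y=\dim U_\alpha$ and the sum of all the spaces $U_\alpha y$ is direct. So $(n-t)\sigma\le\dim L$.

In the Lie case, regard homogeneous elements of $F$ as associative polynomials, and order the words of each length lexicographically. The spaces $U_\alpha$ with $|\alpha|<c$ have $\sigma$ distinct leading words in total. Suppose that $w$ is the leading word of $u$ and is not a power of $y$. Then $wy\ne yw$, and the greater of these two words is the leading word of the commutator of $u$ and $y$. So each $w$ yields a leading word of $L'$ for at least $n-1-t$ variables $y$. Any word arises from at most two pairs $(w,y)$. Hence $(n-1-t)\sigma\le2\dim L$, and the claim is proved.

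Now $\Delta=n-3$, so $\Delta^2\ge484b$. The group $\overline G$ is an image of $\GL(n)$, so $\dim\g=\dim\overline G\le n^2$. By \eqref{edimF}, $17d/\Delta\ge17\dim F/n\ge17\binom n3/n\ge n^2$. This gives \eqref{eR}.
\end{proof}

\section{A lower bound for the number of generators}\label{sS}

\begin{Theorem}\label{tSharp}
For every $c\ge5$ there is a $c$-step nilpotent primitive class with the following properties. We have $I=F^c$ for all $n>c$. If $c<n\le3c-8$, then $K\subset I$ is a generic property neither of the ideals $K$ nor of the algebras $F/K$.
\end{Theorem}

\begin{proof}
Put $m=c-2$ and consider the graded algebra $B=\F[\xi,\eta]/(\xi\eta,\ \xi^m-\eta^m)$. Its components $B_0,\dots,B_m$ have dimensions $1,2,\dots,2,1$, and the annihilator of $B_1$ is $B_m$. For a vector space $V$, let
\[
\A(V)=\bigoplus_{k=0}^m\Lambda^kV\otimes B_k,\qquad E(V)=V\oplus\bigl(V\otimes V\otimes\A(V)\bigr).
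\]
Here $\A(V)$ is an associative algebra, and the second summand of $E(V)$ is a free right $\A(V)$-module. For $v,v'\in V$ and $u,u'$ in this module, define
\[
v\cdot v'=v\otimes v'\otimes1,\qquad u\cdot v=u\,(v\otimes\xi),\qquad v\cdot u=u\,(v\otimes\eta),\qquad u\cdot u'=0.
\]
Then $E(V)$ is a graded algebra generated by $V$. It is $c$-step nilpotent if $\dim V\ge m$.

Let $\phi:V\to E(V')$ be a linear map. Its component $V\to V'$ induces a homomorphism $\phi_*:\A(V)\to\A(V')$. Extend $\phi$ by
\[
v\otimes v'\otimes\omega\mapsto\bigl(\phi(v)\cdot\phi(v')\bigr)\,\phi_*(\omega).
\]
This is a homomorphism, because $E(V')^2\cdot E(V')^2=0$. So for $\dim V=n$, the algebra $F=E(V)$ is free of rank $n$ in the primitive class generated by $E(V')$ with $V'$ infinite-dimensional.

For $k<m<n$, the multiplication maps $\Lambda^kV\to\Hom(V,\Lambda^{k+1}V)$ and $B_k\to\Hom(B_1,B_{k+1})$ are injective, and so is their tensor product. It follows that $I=F^c$. Thus
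\[
d=n^2\binom nm,\qquad d':=\dim F^{c-1}/F^c=2n^2\binom n{m-1}.
\]
If $n\le3c-8=3m-2$, then $2m>n-m+1$, which means that $2\binom n{m-1}>\binom nm$. So $d'\ge d+n^2$.

Every subspace $K$ with $F^c\subset K\subset F^{c-1}$ is an ideal. Those with $\dim K/F^c=\lfloor d'/2\rfloor$ are not contained in $I$. They form a variety of dimension $\lfloor d'^2/4\rfloor$, on which $G$ acts through $\GL(n)$. Its dimension and its number of moduli are therefore both at least $\lfloor d'^2/4\rfloor-n^2>d^2/4$. On the other hand, the variety of all ideals contained in $I$ has dimension at most $d^2/4$.
\end{proof}

\end{document}
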